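\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\toP}{\overset{\P}{\longrightarrow}}
\newcommand{\toL}{\overset{\mathcal{L}}{\longrightarrow}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A jump-type CIR process beyond the Feller condition]{Local asymptotic properties for the drift of a jump-type CIR process beyond the Feller condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Cox-Ingersoll-Ross process with drift $a-by$, volatility $\sigma\sqrt y$ and subordinator jumps, sampled with step $\Delta_n\to0$ up to time $n\Delta_n\to\infty$. Local asymptotic normality (LAN), quadraticity (LAQ) and mixed normality (LAMN) for the growth rate $b$ were known when $a/\sigma^2>7.15\ldots$, the jumps have all moments and, in the non-ergodic cases, $\Delta_n$ decreases fast enough. We remove these three restrictions. We also treat jumps of infinite mean, which lead to new rates. Next we let both $a$ and $b$ be unknown. In the ergodic case we obtain the local structure for every $a>0$, with a condition on $\Delta_n$ only when $2a=\sigma^2$. Below this threshold the rate for $a$ is $(n\Delta_n^{2a/\sigma^2})^{-1/2}$ up to a slowly varying factor. In the critical case we prove joint LAQ for $2a>\sigma^2$. The proofs rest on a Poisson-gamma representation of the sample.
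\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a standard Brownian motion and $J$ an independent driftless subordinator, whose L\'evy measure $m$ satisfies $\int_0^\infty(1\wedge z)m(dz)<\infty$. The jump-type Cox-Ingersoll-Ross (CIR) process is the unique non-negative strong solution of
\begin{equation}\label{sde}
dY_t=(a-bY_t)dt+\sigma\sqrt{Y_t}\,dW_t+dJ_t,\qquad Y_0=y_0\ge0,
\end{equation}
where $a\ge0$, $b\in\R$ and $\sigma>0$. It is called subcritical, critical or supercritical according as $b>0$, $b=0$ or $b<0$. Throughout, we write
\begin{gather*}
\kappa=\frac{\sigma^2}{2},\qquad \nu=\frac{2a}{\sigma^2},\qquad \mu=\int_0^\infty z\,m(dz)\in[0,\infty],\\
\Phi(u)=\int_0^\infty(1-e^{-uz})m(dz),\qquad F(u)=au+\Phi(u),\\
c_t=\kappa\int_0^te^{-bs}ds,\qquad v_t(u)=\frac{ue^{-bt}}{1+uc_t},\qquad w_t=\frac{e^{-bt}}{c_t}.
\end{gather*}
The function $\Phi$ is concave and non-decreasing, and $\Phi(u)/u$ tends to $\mu$ at $0$ and to $0$ at infinity. The process $Y$ is a continuous state branching process with immigration \cite{FL,KW}. If $\E_x$ denotes expectation given $Y_0=x$, then
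\begin{equation}\label{laplace}
\E_x\big[e^{-uY_t}\big]=\exp\Big\{-xv_t(u)-\int_0^tF(v_s(u))ds\Big\},\qquad u\ge0.
\end{equation}
Hence the model is \emph{additive}: the sum of two independent solutions with the same $b$ and $\sigma$ has the law of the solution whose $y_0$, $a$ and $m$ are the respective sums. In particular, $Y$ dominates a CIR diffusion with the same $y_0,a,b,\sigma$. The classical properties of squared Bessel processes \cite[Chapter XI]{RY} then give, almost surely when $y_0>0$,
\begin{equation}\label{positive}
\inf_{t\le1}Y_t>0\quad\text{if }\nu\ge1,\qquad\qquad \inf_{t\ge0}Y_t>0\quad\text{if }\nu>1\text{ and }b=0.
\end{equation}

We suppose that $\sigma$, $m$ and $y_0$ are known, and that $Y$ is observed at the times $t_k=k\Delta_n$, $0\le k\le n$, where
\begin{equation}\label{scheme}
\Delta=\Delta_n\to0,\qquad T=n\Delta_n\to\infty .
\end{equation}
We are interested in the LAN, LAQ and LAMN properties \cite{LY90} of the exact likelihood of this sample.

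For the CIR diffusion, these properties go back to Overbeck \cite{O} for a continuous record, and to Overbeck and Ryd\'en \cite{OR} for a fixed step. Under \eqref{scheme}, they were studied by Ben Alaya, Kebaier and Tran \cite{BKT} with the Malliavin calculus method of Gobet \cite{G}. For the model \eqref{sde}, Barczy et al.\ \cite{BBKP} analysed the maximum likelihood estimator of $b$ from a continuous record. Our starting point is the work of Ben Alaya, Kebaier, Pap and Tran \cite[Theorems 2.10--2.12]{BKPT}. With $a$ known, they prove LAN for $b>0$, LAQ for $b=0$ and LAMN for $b<0$ under \eqref{scheme} and
\[
\textbf{(A1)}\ \ \mu<\infty,\qquad \textbf{(A2)}\ \int_1^\infty z^pm(dz)<\infty\ \text{ for all }p>1,\qquad \textbf{(A3)}\ \ \frac a{\sigma^2}>\frac{15+\sqrt{185}}4 .
\]
They also need $n\Delta_n^\delta\to0$ for some $\delta>1$ when $b=0$, and $\Delta_n^{2-\varepsilon}e^{-bn\Delta_n}\to0$ for some $\varepsilon>0$ when $b<0$. They leave the parameter $a$ open.

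Recently Ning \cite{N} proved LAN for $(a,b)$ under \eqref{scheme} when $m=0$, $b>0$ and $\nu>1$. He recovers the continuous-time score from the sample and transfers LAN in the manner of Le Cam and Yang \cite{LY88}. The same strategy is used by Ning and Shimizu \cite{NS} for CKLS diffusions, and earlier by Becheri, Drost and Werker \cite{BDW} for non-degenerate jump diffusions with $n\Delta_n^2\to0$. It does not reach $\nu<1$, where the continuous-time information on $a$ is infinite. For a fixed step and $m=0$, LAN without the Feller condition $\nu\ge1$ is due to Amengual and Puig-Codina, as reported in \cite[Appendix B]{N}.

This paper goes further in three directions.
\begin{enumerate}
\item The three theorems of \cite{BKPT} hold without {\bf(A2)}, without {\bf(A3)} and with no condition on the step other than \eqref{scheme}. Even $a=0$ is allowed if $m\ne0$.
\item Condition {\bf(A1)} can be weakened to regular variation if $b\ge0$, and to a logarithmic moment if $b<0$. For $b\ge0$, heavy tails change the rate and produce LAMN. Such an effect was found by Gushchin, Pavlyukevich and Ritsch \cite{GPR} for continuously observed ergodic Ornstein-Uhlenbeck processes.
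\item We treat the pair $(a,b)$, for all $\nu>0$ in the subcritical case and for $\nu>1$ in the critical case. To our knowledge the result for $\nu\le1$ is new even without jumps.
\end{enumerate}

Our approach is as follows. One step of $Y$ is the sum of a Poisson mixture of gamma variables and of an independent variable $Z$ which collects the descendants of the jumps. The likelihood ratio of the Poisson-gamma pair is explicit and can be expanded in $L^2$ uniformly in the starting point, zero included. The law of $Z$ does not involve $a$, and its dependence on $b$ is negligible in total variation. Moreover $Z/\Delta_n\to0$ in probability, and this alone ensures that adding $Z$ destroys no information. (For L\'evy processes, a phenomenon of this kind is studied by A\"it-Sahalia and Jacod \cite{AJ}.) This gives one quadratic expansion for all $a$, $b$ and $m$. The limit of its quadratic term is then found from \eqref{laplace}.

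The results are stated in Section \ref{results} and proved in Section \ref{proofs}. Section \ref{technical} contains the one-step estimates, and Section \ref{negligible} uses them to control the remainder of the expansion. The proofs of the lemmas are postponed to Appendix A, and two facts on martingale arrays are given in Appendix B.

\section{Main results}\label{results}

Let $\P_n^\theta$ be the law of $(Y_{t_0},\dots,Y_{t_n})$, where the unknown parameter $\theta$ is either $b$ or $(a,b)$. A likelihood ratio means the density of the absolutely continuous part. We say that \emph{LAQ holds at $\theta$ with rate $r_n$ and limit $(U,I)$} if there are statistics $(U_n,I_n)$ such that, under $\P_n^\theta$ and for every bounded sequence $(u_n)$,
\begin{equation}\label{laq}
\log\frac{d\P_n^{\theta+r_nu_n}}{d\P_n^\theta}=u_n^\top U_n-\frac12u_n^\top I_nu_n+o_\P(1),
\end{equation}
and $(U_n,I_n)\toL(U,I)$, where $I$ is a.s.\ positive definite and $\E[e^{u^\top U-u^\top Iu/2}]=1$ for all $u$. If $U=I^{1/2}\mathcal N$ with $\mathcal N$ standard normal and independent of $I$, this is \emph{LAMN with information $I$}. If moreover $I$ is deterministic, it is \emph{LAN}.

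We always assume \eqref{scheme}, and that $a>0$ or $m\neq0$. We use the following conditions.
\begin{itemize}
\item[\bf(H1)] $F$ is regularly varying at $0$ with some index $\alpha\in(0,1]$.
\item[\bf(H2)] $\int_1^\infty\log z\,m(dz)<\infty$, or equivalently $\int_0^1u^{-1}F(u)du<\infty$.
\end{itemize}
Condition {\bf(A1)} implies {\bf(H1)} with $\alpha=1$, and {\bf(H1)} implies {\bf(H2)}. Under {\bf(H1)}, we define $B_n\to\infty$ (for large $n$) and a positive random variable $S$ by
\[
T\,F(1/B_n)=1,\qquad \E[e^{-uS}]=e^{-u^\alpha}.
\]
Thus $S=1$ if $\alpha=1$, and $B_n/T=B_nF(1/B_n)\to a+\mu\in(0,\infty]$.

\subsection{The growth rate}
Here $a\ge0$ is known, $y_0\ge0$ and $\theta=b$.

\subsubsection{Subcritical case}
\begin{theorem}\label{th1}
Assume $b>0$ and {\bf(H1)}. Then LAMN holds with rate $\varphi_n=B_n^{-1/2}$ and information $I=S/(\sigma^2b)$. In particular, if $\mu<\infty$, LAN holds with rate $T^{-1/2}$ and information $(a+\mu)/(\sigma^2b)$.
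\end{theorem}

\subsubsection{Critical case}
If $\mu<\infty$, let $\mathcal Y$ solve $d\mathcal Y_t=(a+\mu)dt+\sigma\sqrt{\mathcal Y_t}\,d\mathcal W_t$, $\mathcal Y_0=0$, where $\mathcal W$ is a Brownian motion, and put
\[
U_0=\frac{a+\mu-\mathcal Y_1}{\sigma^2},\qquad I_0=\frac1{\sigma^2}\int_0^1\mathcal Y_sds .
\]
\begin{theorem}\label{th2}
Assume $b=0$ and {\bf(H1)}.

\noindent\textnormal{(i)} If $\mu<\infty$, LAQ holds with rate $\varphi_n=T^{-1}$ and limit $(U_0,I_0)$.

\noindent\textnormal{(ii)} If $\mu=\infty$, LAMN holds with rate $\varphi_n=(TB_n)^{-1/2}$ and information $I=(1+\alpha)^{-1/\alpha}S/\sigma^2$.
\end{theorem}

\subsubsection{Supercritical case}
\begin{theorem}\label{th3}
Assume $b<0$ and {\bf(H2)}. Then $V=\lim_{t\to\infty}e^{bt}Y_t$ exists in $(0,\infty)$ a.s., and LAMN holds with rate $\varphi_n=e^{bT/2}$ and information $I=V/(\sigma^2|b|)$.
\end{theorem}

\subsection{Both drift parameters}
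Here $a>0$, $y_0>0$ and $\theta=(a,b)$.

\subsubsection{Subcritical case}
Let $b>0$ and assume {\bf(H1)}. Since $\partial_tv_t=-\kappa v_t^2-bv_t$, formula \eqref{laplace} reads
\begin{equation}\label{stationary}
\E_x\big[e^{-uY_t}\big]=e^{-xv_t(u)}\frac{\Lambda(u)}{\Lambda(v_t(u))},\qquad \Lambda(u)=\exp\Big\{-\int_0^u\frac{F(v)}{\kappa v^2+bv}dv\Big\}.
\end{equation}
Letting $t\to\infty$ shows that $\Lambda$ is the Laplace transform of the limit law $\pi$ of $Y_t$. It is regularly varying at infinity with index $-\nu$, because $-u\Lambda'(u)/\Lambda(u)\to\nu$. Set
\[
\chi_n=\int\frac{\pi(dy)}{y+\kappa\Delta_n}=\int_0^\infty e^{-\kappa\Delta_nu}\Lambda(u)du,\qquad \chi=\lim_{n\to\infty}\chi_n=\int\frac{\pi(dy)}y .
\]
Then $\chi<\infty$ if $\nu>1$, and $\chi=\infty$ if $\nu<1$. We also need the non-central gamma density, together with its score and Fisher information with respect to the shape. For $\lambda\ge0$ and $g>0$, these are
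\[
f_{\nu,\lambda}(g)=\sum_{j\ge0}\frac{e^{-\lambda}\lambda^j}{j!}\frac{g^{\nu+j-1}e^{-g}}{\Gamma(\nu+j)},\qquad q(\lambda,g)=\partial_\nu\log f_{\nu,\lambda}(g),\qquad \I(\lambda)=\int_0^\infty q(\lambda,g)^2f_{\nu,\lambda}(g)dg .
\]
By Lemma \ref{score} below, $\I$ is continuous and positive, and $2\lambda\I(\lambda)\to1$ at infinity. So the following constant is positive and finite:
\[
K_\nu=1\quad\text{if }\nu\ge1,\qquad K_\nu=\frac{2}{\Gamma(\nu)\Gamma(1-\nu)}\int_0^\infty\I(\lambda)\lambda^{\nu-1}d\lambda\quad\text{if }\nu<1 .
\]

\begin{theorem}\label{th4}
Assume $a,b,y_0>0$ and {\bf(H1)}. If $\nu=1$ and $\chi=\infty$, assume also that
\begin{equation}\label{boundary}
\log^2(1/\Delta_n)=o(T\chi_n).
\end{equation}
Then LAMN holds at $(a,b)$ with rate $\operatorname{diag}\big((T\chi_n)^{-1/2},B_n^{-1/2}\big)$ and information
\[
I=\frac1{\sigma^2}\begin{pmatrix}K_\nu&-\rho\\-\rho&S/b\end{pmatrix},\qquad \rho=\big(\chi(a+\mu)\big)^{-1/2},
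\]
where $\rho=0$ if $\chi=\infty$ or $\mu=\infty$. In particular, LAN holds if $\mu<\infty$.
\end{theorem}

\subsubsection{Critical case}
\begin{theorem}\label{th5}
Assume $b=0$, $2a>\sigma^2$, $y_0>0$ and $\mu<\infty$. Put $\iota=\sigma^{-2}(a+\mu-\kappa)^{-1}$. Then LAQ holds at $(a,0)$ with rate $\operatorname{diag}\big((\log T)^{-1/2},T^{-1}\big)$ and limit
\[
U=(\sqrt\iota\,\mathcal N,\,U_0)^\top,\qquad I=\operatorname{diag}(\iota,I_0),
\]
where $\mathcal N$ is standard normal and independent of $\mathcal Y$.
\end{theorem}

\begin{remark}\label{rates}
If $\int_0^1z\log(1/z)m(dz)<\infty$, then $\int_1^\infty v^{-2}\Phi(v)dv<\infty$, so $u^\nu\Lambda(u)$ has a positive limit. The amount of information on $a$ in Theorem \ref{th4} is then
\[
T\chi_n\asymp\begin{cases}n\Delta_n&\text{if }2a>\sigma^2,\\ n\Delta_n\log(1/\Delta_n)&\text{if }2a=\sigma^2,\\ n\Delta_n^{2a/\sigma^2}&\text{if }2a<\sigma^2,\end{cases}
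\]
and \eqref{boundary} becomes $\log(1/\Delta_n)=o(n\Delta_n)$. This holds for $\Delta_n=n^{-p}$ with any $p\in(0,1)$. For $m=0$ and $\nu>1$ we have $\chi=b/(a-\kappa)$, and we recover the LAN property of \cite{N} after rescaling.
\end{remark}

\begin{remark}
Condition \eqref{boundary} cannot simply be dropped. For $m=0$ and $\nu=1$, the variables $T^{-2}\int_0^TY_s^{-1}ds$ are tight \cite{BK}. By Girsanov's theorem, an increase of $a$ by $o(1/T)$ is then undetectable even from a continuous record. So the conclusion of Theorem \ref{th4} fails if $\log(1/\Delta_n)/T\to\infty$. We do not identify the joint limit when \eqref{boundary} fails. Nor do we treat unknown $a$ in the non-ergodic cases outside Theorem \ref{th5}.
\end{remark}

\begin{example}
A compound Poisson process with Pareto jumps of any index satisfies {\bf(H1)} but not {\bf(A2)}. The stable subordinator, with $\Phi(u)=u^\alpha$ and $\alpha<1$, satisfies {\bf(H1)} but not {\bf(A1)}. For the latter $B_n\sim T^{1/\alpha}$, so the rate for $b$ is $T^{-1/(2\alpha)}$ if $b>0$ and $T^{-(1+\alpha)/(2\alpha)}$ if $b=0$. Remark \ref{rates} applies to both.
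\end{example}

The letter $C$ stands for a constant which may depend on the model and on $\sup_n|u_n|$, but not on $n$, $k$ or the state of the process. Sums over $k$ run from $0$ to $n-1$ unless stated otherwise.

\section{Proof of main results}\label{proofs}

For $\nu,\lambda\ge0$, we call $(N,G)$ a \emph{$(\nu,\lambda)$-pair} if $N$ is Poisson with mean $\lambda$ and, given $N$, the variable $G$ is gamma with shape $\nu+N$ and scale $1$. Shape $0$ means $G=0$. Then $\E[e^{-uG}]=(1+u)^{-\nu}e^{-\lambda u/(1+u)}$, and $G$ has density $f_{\nu,\lambda}$ if $\nu>0$. This is the classical description of the CIR transition law.

Write $c=c_\Delta$ and $w=w_\Delta$, so that $c\sim\kappa\Delta\sim1/w$. Since $\int_0^tav_s(u)ds=\nu\log(1+uc_t)$, formula \eqref{laplace} shows that $(Y_{t_k})_{k\le n}$ has the same law as the chain
\begin{equation}\label{chain}
X_0=y_0,\qquad X_{k+1}=cG_k+Z_k,\qquad \lambda_k=wX_k .
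\end{equation}
Here, given $\G_k=\sigma(N_j,G_j,Z_j:j<k)$, the couple $(N_k,G_k)$ is a $(\nu,\lambda_k)$-pair, and $Z_k$ is independent of it with the fixed law
\begin{equation}\label{Z}
\E[e^{-uZ_k}]=\exp\Big\{-\int_0^\Delta\Phi(v_s(u))ds\Big\}.
\end{equation}
A statement on the law of $(X_k)$ may be checked on $(Y_{t_k})$, and conversely.

Let $\varrho_n\to0$ and $\varphi_n\to0$ be the rates for $a$ and $b$. When $a$ is known we take $\varrho_n=0$ and delete the first coordinate in what follows. Put
\[
\gamma_k=G_k-\nu-\lambda_k,\qquad \eta_k=\Big(\frac{\varrho_n}\kappa q(\lambda_k,G_k),\ -\frac{\varphi_n\Delta}2\gamma_k\Big)^\top,\qquad \bar\eta_k=\E[\eta_k\,|\,X_k,X_{k+1}],
\]
\[
M_n=(M_n^a,M_n^b)^\top=\sum_k\eta_k,\qquad U_n=\sum_k\bar\eta_k,\qquad I_n=\sum_k\E[\eta_k\eta_k^\top|\G_k].
\]
Enlarging $\G_k$ to $\HH_k=\G_k\vee\sigma(Z_0,\dots,Z_{n-1})$ does not change the conditional law of $(N_k,G_k)$. By Lemma \ref{score}, the $\eta_k$ are therefore martingale differences for both filtrations. With $A_n=\Delta\sum_kX_k$, the same lemma gives
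\begin{equation}\label{In}
I_n^{aa}=\frac{\varrho_n^2}{\kappa^2}\sum_k\I(\lambda_k),\qquad I_n^{ab}=-\frac{\varrho_n\varphi_nT}{\sigma^2},\qquad I_n^{bb}=\kappa\Delta w\,\frac{\varphi_n^2A_n}{\sigma^2}+\frac\nu4\varphi_n^2T\Delta .
\end{equation}
Thus $U_n$ and $I_n$ are functions of the sample. The next proposition, proved in Section \ref{negligible}, holds for all $a$, $b$ and $m$.

\begin{proposition}\label{expansion}
Suppose that $(I_n)$ is tight and that
\begin{equation}\label{small}
\varphi_n^2\Delta\Big(T+J_T+\max_{k<n}Y_{t_k}\Big)\toP0 .
\end{equation}
Then \eqref{laq} holds with $r_n=\operatorname{diag}(\varrho_n,\varphi_n)$. Moreover, $U_n-M_n\toP0$ and $\sum_k\E[|\eta_k|^4|\G_k]\toP0$.
\end{proposition}

The limit of $I_n$ is given by the following three lemmas.

\begin{lemma}\label{infob}
In the setting of each of Theorems \ref{th1}--\ref{th3}, condition \eqref{small} holds. Moreover:

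\noindent\textnormal{(i)} For Theorems \ref{th1} and \ref{th2}\textnormal{(ii)}, $\varphi_n^2A_n/\sigma^2=\Theta_n+o_\P(1)$, where $\Theta_n$ is $\HH_0$-measurable and $\Theta_n\toL I$.

\noindent\textnormal{(ii)} For Theorem \ref{th2}\textnormal{(i)}, $\sigma^2M_n^b=a+\mu-X_n/T+o_\P(1)$ and $(X_n/T,A_n/T^2)\toL(\mathcal Y_1,\int_0^1\mathcal Y_sds)$.

\noindent\textnormal{(iii)} For Theorem \ref{th3}, $e^{bt}Y_t\to V\in(0,\infty)$ and $e^{bT}\Delta\sum_kY_{t_k}\to V/|b|$ almost surely.
\end{lemma}

\begin{lemma}\label{infoa}
Under the assumptions of Theorem \ref{th4}, $(\kappa^2T\chi_n)^{-1}\sum_k\I(\lambda_k)\toP K_\nu/\sigma^2$.
\end{lemma}

\begin{lemma}\label{infoacrit}
Under the assumptions of Theorem \ref{th5}, $(\kappa^2\log T)^{-1}\sum_k\I(\lambda_k)\toP\iota$.
\end{lemma}

By \eqref{In} and these lemmas, Proposition \ref{expansion} applies in each of the five theorems, and $I_n^{bb}=\varphi_n^2A_n/\sigma^2+o_\P(1)$. It remains to find the limit law of $(M_n,I_n)$.

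\subsection{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}
\begin{proof}
Theorems \ref{th1} and \ref{th2}(ii) follow from Lemma \ref{infob}(i) and Lemma \ref{clt}, applied with the filtration $(\HH_k)$.

For Theorem \ref{th2}(i), Lemma \ref{infob}(ii) gives $(M_n^b,I_n^{bb})\toL(U_0,I_0)$. We have $I_0>0$ a.s.\ because $a+\mu>0$. The identity $\E[e^{uU_0-u^2I_0/2}]=1$ concerns only $\mathcal Y$, and is part of \cite[Theorem 2.6]{BKPT}.

For Theorem \ref{th3}, let $k_n=\lfloor n/2\rfloor$ and $\Theta_n=e^{bt_{k_n}}X_{k_n}/(\sigma^2|b|)$. By Lemma \ref{infob}(iii), $I_n^{bb}-\Theta_n\toP0$ and $\Theta_n\toL I$. Since $\sup_te^{bt}Y_t<\infty$, the indices $k<k_n$ contribute $o_\P(1)$ to $I_n^{bb}$, and hence to $M_n^b$ by Lemma \ref{lenglart}. We conclude by applying Lemma \ref{clt} to $(\eta_k)_{k\ge k_n}$ with the filtration $(\G_k)_{k\ge k_n}$.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}
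\begin{proof}
Lemma \ref{infoa} gives $I_n^{aa}\toP K_\nu/\sigma^2$, and $I_n^{ab}=-\sigma^{-2}(\chi_nB_n/T)^{-1/2}\to-\rho/\sigma^2$. Together with Lemma \ref{infob}(i), this shows that $I_n$ differs by $o_\P(1)$ from an $\HH_0$-measurable matrix which converges in law to $I$. So Lemma \ref{clt} applies.

If $\rho=0$, then $I$ is clearly positive definite. If $\rho>0$, then $K_\nu=S=1$ and $\int y\,\pi(dy)=(a+\mu)/b$. The law $\pi$ is not a point mass, since $\Lambda$ is regularly varying with index $-\nu<0$. Jensen's inequality gives $\chi(a+\mu)/b>1$, that is, $\det I>0$.
\end{proof}

\subsection{Proof of Theorem \ref{th5}}
\begin{proof}
Here $I_n^{ab}=-\sigma^{-2}(\log T)^{-1/2}\to0$ and $I_n^{aa}\toP\iota$. Let $k_n=\lfloor n/\log T\rfloor$, so that $t_{k_n}=o(T)$ and $\log t_{k_n}\sim\log T$. Lemma \ref{infoacrit} also applies with the horizon $t_{k_n}$. Hence the indices $k\ge k_n$ contribute $o_\P(1)$ to $I_n^{aa}$. By Lemmas \ref{lenglart} and \ref{clt}, $M_n^a$ is, up to $o_\P(1)$, a $\G_{k_n}$-measurable variable with limit law $\mathcal N(0,\iota)$.

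Put $R_n=(X_n/T,\ T^{-2}\Delta\sum_{k\ge k_n}X_k)$. As $\E[X_k]=y_0+(a+\mu)t_k$, we have $R_n=(X_n/T,A_n/T^2)+o_\P(1)$. By Lemma \ref{infob}(ii), it suffices to show that $R_n$ is asymptotically independent of $\G_{k_n}$. Let $f$ be bounded and Lipschitz, and write $\E[f(R_n)|\G_{k_n}]=g_n(X_{k_n})$. By additivity, the process started at $x$ is the sum of the process started at $0$ and of a non-negative process with constant mean $x$. Thus $|g_n(x)-g_n(0)|\le C_fx/T$. Since $\E[X_{k_n}]=o(T)$, we get $\E[f(R_n)|\G_{k_n}]-\E[f(R_n)]\to0$ in $L^1$, as required. The exponential identity for $(U,I)$ follows by independence from that for $(U_0,I_0)$.
\end{proof}

\section{Technical results}\label{technical}

In this section $(N,G)$ is a $(\nu,\lambda)$-pair, $\psi=\Gamma'/\Gamma$, and
\[
A=\nu+N,\qquad\gamma=G-\nu-\lambda,\qquad\xi=\log G-\psi(A),\qquad q=q(\lambda,G).
\]
Statements about $\xi$ and $q$ assume $\nu>0$. No constant depends on $\lambda$.

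\begin{lemma}\label{score}
\textnormal{(i)} $\E[\gamma]=0$, $\E[\gamma^2]=\nu+2\lambda$ and $\|\gamma\|_4\le C(1+\lambda)^{1/2}$.

\noindent\textnormal{(ii)} $q=\E[\xi|G]$, $\E[q]=0$, $\E[q\gamma]=1$ and $\|q\|_4\le C(1+\lambda)^{-1/2}$. The function $\I$ is continuous on $[0,\infty)$, and $\I(\lambda)\ge1/(\nu+2\lambda)$.

\noindent\textnormal{(iii)} $\|q-\gamma/(2\lambda)\|_2\le C/\lambda$ for $\lambda\ge1$. Consequently, $2\lambda\I(\lambda)\to1$ as $\lambda\to\infty$.
\end{lemma}

Next we perturb the shape, the Poisson mean and the scale. Let $(N',G')$ be a $(\nu+s,\lambda e^{\beta_1})$-pair, and let $L$ be the density of the law of $(N',e^{\beta_2}G')$ with respect to that of $(N,G)$, evaluated at $(N,G)$. If $\nu=0$, we require $s=0$ and omit the terms which contain $s$.

\begin{lemma}\label{onestep}
Let $\delta=s^2/(1+\lambda)+(\beta_1^2+\beta_2^2)(1+\lambda)$. There are $\varepsilon_0,C>0$, depending only on $\nu$, such that $|s|+\delta\le\varepsilon_0$ implies
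\[
\big\|L-1-s\xi-\beta_1(N-\lambda)-\beta_2(G-A)\big\|_2\le C\delta .
\]
\end{lemma}

To apply this to a change of $b$, let $\omega(x)=\log\frac{\sinh(x/2)}{x/2}$, which is smooth and even. Then $c_t=\kappa te^{-bt/2+\omega(bt)}$ and $w_t=(\kappa t)^{-1}e^{-bt/2-\omega(bt)}$. So, for $|h|,t\le1$, replacing $b$ by $b+h$ multiplies $w_t$ by $e^{\beta_1}$ and $c_t$ by $e^{\beta_2}$, where
\begin{equation}\label{beta}
\beta_1=-\frac{ht}2-\epsilon,\qquad\beta_2=-\frac{ht}2+\epsilon,\qquad|\epsilon|=|\omega((b+h)t)-\omega(bt)|\le C|h|t^2 .
\end{equation}

The last two lemmas deal with the jumps.

\begin{lemma}\label{noise}
Let $Z$ have the law \eqref{Z} and be independent of $(N,G)$. Let $R$ be either $(1+\lambda)^{-1/2}\gamma$ or $(1+\lambda)^{1/2}q$. Then $\sup_{\lambda\ge0}\big\|R-\E[R\,|\,cG+Z]\big\|_2\to0$ as $\Delta\to0$.
\end{lemma}

\begin{lemma}\label{freeze}
For $|h|,\Delta\le1$, the total variation distance between the laws of $(Z_0,\dots,Z_{n-1})$ under $b$ and under $b+h$ is at most $\E\big[1\wedge(Ch^2\Delta\, J_T)^{1/2}\big]$.
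\end{lemma}

\section{Proof of negligible contributions}\label{negligible}

We now prove Proposition \ref{expansion}. The third step below is the usual martingale argument for LAN, as in Swensen \cite{S}.

\begin{proof}
Write $r_nu_n=(\kappa s,h)^\top$ and $d_k=\varrho_n^2/(1+\lambda_k)+\varphi_n^2\Delta^2(1+\lambda_k)$. By \eqref{In}, \eqref{small} and the lower bound on $\I$ in Lemma \ref{score},
\begin{equation}\label{dk}
\sum_kd_k=O_\P(1),\qquad\max_kd_k\toP0 .
\end{equation}
Lemma \ref{score} then gives $\sum_k\E[|\eta_k|^4|\G_k]\le C\sum_kd_k^2\toP0$. Lemma \ref{noise} gives $\E[|\eta_k-\bar\eta_k|^2|\G_k]\le o(1)d_k$, where $o(1)$ is deterministic and does not depend on $k$. By Lemma \ref{lenglart},
\begin{equation}\label{UM}
U_n-M_n\toP0,\qquad\sum_k|\eta_k-\bar\eta_k|^2\toP0 .
\end{equation}

\emph{Step 1: freezing the law of the $Z_k$.} Let $Q_n$ be the law of the chain \eqref{chain} when $\nu$, $c$ and $w$ are computed at $(a+\kappa s,b+h)$, while the $Z_k$ keep their law under $b$. The measures $Q_n$ and $\P_n^{\theta+r_nu_n}$ are the images of the two laws in Lemma \ref{freeze} under one Markov kernel. By \eqref{small}, their total variation distance tends to zero. Hence
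\begin{equation}\label{TV}
\frac{d\P_n^{\theta+r_nu_n}}{d\P_n^\theta}-\frac{dQ_n}{d\P_n^\theta}\longrightarrow0\quad\text{in }L^1(\P_n^\theta).
\end{equation}

\emph{Step 2: one transition.} Take $\beta_1,\beta_2,\epsilon$ from \eqref{beta} with $t=\Delta$. Let $L_k$ and $\xi_k$ be the variables $L$ and $\xi$ attached to $(\lambda_k,N_k,G_k)$. The law of $Z_k$ being unchanged, we have
\[
\frac{dQ_n}{d\P_n^\theta}=\prod_k(1+\zeta_k),\qquad\zeta_k=\E[L_k-1\,|\,X_k,X_{k+1}].
\]
The linear term in Lemma \ref{onestep} equals
\[
s\xi_k-\frac{h\Delta}2\gamma_k+\epsilon\big\{(G_k-\nu-N_k)-(N_k-\lambda_k)\big\}.
\]
Since $\E[\xi_k|X_k,G_k,Z_k]=q(\lambda_k,G_k)$, the first two terms have conditional expectation $u_n^\top\bar\eta_k$ given $(X_k,X_{k+1})$. Given $\G_k$, the third has second moment $\epsilon^2(\nu+2\lambda_k)\le C\Delta^2d_k$. Also $s\to0$ and $\delta\le Cd_k$. So, on an event whose probability tends to one, Lemma \ref{onestep} and Jensen's inequality give for all $k$
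\[
\E\big[(\zeta_k-u_n^\top\bar\eta_k)^2\,\big|\,\G_k\big]\le Cd_k(d_k+\Delta^2).
\]
The variables $\zeta_k-u_n^\top\bar\eta_k$ are conditionally centered. By \eqref{dk}, \eqref{UM} and Lemma \ref{lenglart},
\begin{equation}\label{zeta}
\sum_k(\zeta_k-u_n^\top\eta_k)\toP0,\qquad\sum_k(\zeta_k-u_n^\top\eta_k)^2\toP0 .
\end{equation}

\emph{Step 3: the logarithm.} Lemma \ref{lenglart} and the fourth moment bound give $\max_k|\eta_k|\toP0$ and $\sum_k(u_n^\top\eta_k)^2-u_n^\top I_nu_n\toP0$. With \eqref{zeta}, we obtain $\max_k|\zeta_k|\toP0$ and $\sum_k\zeta_k^2=u_n^\top I_nu_n+o_\P(1)$. Expanding $\log(1+\zeta_k)$ to second order, we get
\[
\log\frac{dQ_n}{d\P_n^\theta}=u_n^\top U_n-\frac12u_n^\top I_nu_n+o_\P(1).
\]
The right-hand side is tight, by Lemma \ref{lenglart} and the tightness of $I_n$. So $dQ_n/d\P_n^\theta$ is bounded away from zero in probability, and \eqref{TV} yields \eqref{laq}.
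\end{proof}

\section{Appendix A: Proof of technical results}

\subsection{Proof of Lemma \ref{infob}}
\begin{proof}
Suppose first that $b\ge0$. With $H_k=\nu c+Z_k$, equation \eqref{chain} becomes
\begin{equation}\label{recursion}
X_{k+1}=e^{-b\Delta}X_k+H_k+c\gamma_k .
\end{equation}
We have $\nu c=a\Delta(1+o(1))$ and $v_s(u/B_n)=(1+o(1))u/B_n$, uniformly for $s\le\Delta$ and bounded $u$. By \eqref{Z}, the concavity of $\Phi$ and {\bf(H1)},
\[
-n\log\E[e^{-uH_k/B_n}]=(1+o(1))\frac{F(u/B_n)}{F(1/B_n)}\longrightarrow u^\alpha .
\]
By monotonicity, the convergence is uniform for bounded $u\ge0$. So, for uniformly bounded weights $g_{k,n}\ge0$,
\begin{equation}\label{stable}
\frac1n\sum_kg_{k,n}^\alpha\to\bar g\qquad\text{implies}\qquad\frac1{B_n}\sum_kg_{k,n}H_k\toL\bar g^{1/\alpha}S .
\end{equation}

Let $\tau=1$ if $b>0$ and $\tau=T$ if $b=0$. In all cases $\varphi_n^{-2}\asymp\tau B_n$, with equality in case (i). Solving \eqref{recursion} gives
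\[
A_n=\tau\Big(g_{-1,n}y_0+\sum_kg_{k,n}(H_k+c\gamma_k)\Big),\qquad g_{k,n}=\frac\Delta\tau\sum_{j=k+1}^{n-1}e^{-b(t_j-t_{k+1})}\le C .
\]
These weights satisfy \eqref{stable}, with $\bar g=b^{-\alpha}$ if $b>0$ and $\bar g=\int_0^1(1-t)^\alpha dt=(1+\alpha)^{-1}$ if $b=0$. Therefore $\bar A_n=\E[A_n|\HH_0]$ satisfies $\bar A_n/(\tau B_n)\toL\bar g^{1/\alpha}S$. As $T\le CB_n$, Lemma \ref{score}(i) gives
\begin{equation}\label{bracket}
c^2\sum_k\E[\gamma_k^2|\HH_0]\le C(T\Delta+\bar A_n)=O_\P(\tau B_n).
\end{equation}
By \eqref{recursion}, $\max_kX_k\le y_0+\sum_kH_k+\max_j|\sum_{k<j}c\gamma_k|$. This is $O_\P(\tau B_n)$ by \eqref{stable}, \eqref{bracket} and Doob's inequality given $\HH_0$. Also $J_T=O_\P(B_n)$, because $\E[e^{-uJ_T/B_n}]\ge e^{-TF(u/B_n)}\to e^{-u^\alpha}$. This proves \eqref{small} for $b\ge0$.

(i) By \eqref{bracket}, the conditional variance of $A_n/(\tau B_n)$ given $\HH_0$ is $O_\P(\tau/B_n)$. It tends to zero if $b>0$, and also if $b=0$ and $\mu=\infty$. We take $\Theta_n=\varphi_n^2\bar A_n/\sigma^2$.

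(ii) Here $c=\kappa\Delta$, so $\sigma^2M_n^b=-T^{-1}\sum_kc\gamma_k=T^{-1}(y_0+\sum_kH_k-X_n)$. By \eqref{stable}, $T^{-1}\sum_kH_k\toP a+\mu$. When $b=0$ and $\mu<\infty$, it is known that
\[
\Big(\frac{Y_T}T,\frac1{T^2}\int_0^TY_sds\Big)\toL\Big(\mathcal Y_1,\int_0^1\mathcal Y_sds\Big);
\]
see \cite[Theorem 6.1]{BBKP}, as restated in \cite[Proposition 2.5]{BKPT}. The integral can be replaced by its Riemann sum, since \eqref{sde} gives $\E|Y_s-Y_{t_k}|\le C(\Delta+\sqrt{\Delta T})=o(T)$ for $s\in[t_k,t_{k+1}]$.

(iii) Let $b<0$. The role of {\bf(H2)} goes back to Pinsky \cite{P}, and we give a short argument. By \eqref{sde},
\[
e^{bt}Y_t=y_0+\int_0^te^{bs}(a\,ds+dJ_s)+\sigma\int_0^te^{bs}\sqrt{Y_s}\,dW_s .
\]
The first integral increases to a limit with Laplace exponent $|b|^{-1}\int_0^uv^{-1}F(v)dv$. This exponent tends to zero with $u$, so the limit is finite a.s. As $Y\ge0$, the continuous local martingale on the right is a.s.\ bounded below, and therefore converges. Thus $V$ exists and is finite. The convergence of $e^{bT}\Delta\sum_kY_{t_k}$ follows from Toeplitz's lemma. Condition \eqref{small} follows from $\sup_te^{bt}Y_t<\infty$ and $e^{bT}J_T\le\int_0^\infty e^{bs}dJ_s$.

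Finally, $v_{t-r}(ue^{bt})\ge ue^{br}/(1+\kappa ue^{br}/|b|)$ for $0\le r\le t$. So \eqref{laplace} gives
\[
\P(V=0)\le\E[e^{-uV}]\le\exp\Big\{-\int_0^\infty F\Big(\frac{ue^{br}}{1+\kappa ue^{br}/|b|}\Big)dr\Big\}.
\]
As $u\to\infty$, the integrand increases to $F(|b|/\kappa)>0$. Hence $\P(V=0)=0$.
\end{proof}

\subsection{Proof of Lemma \ref{infoa}}
\begin{proof}
Write $\pi(f)=\int fd\pi$. For integers $j\ge1$, put
\[
x_k=\frac1{1+\lambda_k},\qquad f_j(y)=(1+wy)^{-j},\qquad p_j=\pi(f_j)=\frac1{\Gamma(j)}\int_0^\infty u^{j-1}e^{-u}\Lambda(uw)du .
\]
Then $np_1\sim\kappa T\chi_n\to\infty$. Let $\mathsf B$ be the beta law with parameters $(1-\nu,\nu)$ if $\nu<1$, and the point mass at $0$ if $\nu\ge1$. We claim that
\begin{equation}\label{moments}
\frac1{np_1}\sum_kx_k^j\toP\int_{[0,1]}x^{j-1}\mathsf B(dx),\qquad j\ge1 .
\end{equation}
This implies the lemma. Indeed, the function $g(x)=2x^{-1}\I(x^{-1}-1)$, with $g(0)=1$, is continuous on $[0,1]$ by Lemma \ref{score}. Approximating it uniformly by polynomials, we get
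\[
\frac2{np_1}\sum_k\I(\lambda_k)=\frac1{np_1}\sum_kx_kg(x_k)\toP\int g\,d\mathsf B=K_\nu ,
\]
where the last equality comes from the substitution $x=1/(1+\lambda)$. We prove \eqref{moments} by a moment computation in the spirit of Darling and Kac \cite{DK}.

\emph{Step 1: a law of large numbers.} Let $f$ be the Laplace transform of a positive measure on $[0,\infty)$. Since $0\le v_t(u)\le w_t$, integrating \eqref{stationary} gives
\begin{equation}\label{sandwich}
e^{-xw_t}\pi(f)\le\E_x[f(Y_t)]\le\E_0[f(Y_t)]\le\frac{\pi(f)}{\Lambda(w_t)},\qquad t>0 .
\end{equation}
Note that $w_t$ decreases to $0$ and that $w_t\le1/(\kappa t)$. Suppose now that $f(0)=1$, and allow $f$ to depend on $n$. We show that
\begin{equation}\label{criterion}
\sum_{t_k\le1}\E_0[f(Y_{t_k})]=o(n\pi(f))\qquad\text{implies}\qquad\frac1{n\pi(f)}\sum_kf(X_k)\to1\ \text{ in }L^2 .
\end{equation}
By the hypothesis and the upper bound in \eqref{sandwich}, $\E_0[f(Y_{t_k})]\le\pi(f)+e_k$, where $e_k\ge0$ and $\sum_ke_k=o(n\pi(f))$. The Markov property and the middle inequality in \eqref{sandwich} then give
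\[
\E\Big[\Big(\sum_kf(X_k)\Big)^2\Big]\le2\sum_{k,l\ge0,\ k+l<n}(\pi(f)+e_k)(\pi(f)+e_l)=(1+o(1))n^2\pi(f)^2 .
\]
The lower bound in \eqref{sandwich} gives $\E[\sum_kf(X_k)]\ge(1-o(1))n\pi(f)$. This proves \eqref{criterion}.

\emph{Step 2: the case $\nu<1$.} By Karamata's Abelian theorem \cite[Section 1.7]{BGT}, $p_j\sim\Lambda(w)\Gamma(j-\nu)/\Gamma(j)$. Hence
\[
\frac{p_j}{p_1}\to\frac{\Gamma(j-\nu)}{\Gamma(j)\Gamma(1-\nu)}=\int x^{j-1}\mathsf B(dx),
\]
and $np_j\to\infty$. Since $\nu<1$, the integral $\int_0^1dt/\Lambda(w_t)$ is finite. Its integrand is decreasing, so \eqref{sandwich} gives
\[
\sum_{t_k\le1}\E_0[f_j(Y_{t_k})]\le1+\frac{p_j}\Delta\int_0^1\frac{dt}{\Lambda(w_t)}\le1+\frac{Cnp_j}T=o(np_j).
\]
Thus \eqref{criterion} applies to $f_j$ and yields \eqref{moments}.

\emph{Step 3: the case $\nu\ge1$, $j=1$.} We prove that
\begin{equation}\label{first}
\sum_{t_k\le1}x_k=o_\P(np_1),\qquad\frac1{np_1}\sum_kx_k\toP1 .
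\end{equation}
Suppose that $\chi=\infty$, so that $\nu=1$. By \eqref{laplace}, $\E_0[e^{-uY_t}]\le(1+uc_t)^{-1}$. Also $wc_{t_k}\ge k/C$ for $t_k\le1$. Therefore
\[
\sum_{t_k\le1}\E_0[f_1(Y_{t_k})]\le\sum_{t_k\le1}\int_0^\infty\frac{e^{-u}du}{1+uk/C}\le1+C\sum_{1\le k\le1/\Delta}\frac{\log(1+k)}k\le C\log^2\frac1\Delta .
\]
This is $o(np_1)$ by \eqref{boundary}. So \eqref{first} follows from \eqref{sandwich} and \eqref{criterion}.

Suppose that $\chi<\infty$, so that $wp_1\to\chi$. By \eqref{positive}, $\sum_{t_k\le1}x_k=O_\P(1)$, which gives the first half of \eqref{first}. Fix $\delta>0$. The function $f(y)=\delta/(y+\delta)$ satisfies the hypothesis of \eqref{criterion}, because $1/\Delta=o(n)$. Hence $n^{-1}\sum_k(X_k+\delta)^{-1}\toP\int(y+\delta)^{-1}\pi(dy)$. For large $n$,
\[
0\le wx_k-\frac1{X_k+\delta}\le r_\delta(X_k),\qquad r_\delta(y)=\frac1y-\frac1{y+\delta}=\int_0^\infty e^{-uy}(1-e^{-u\delta})du .
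\]
By \eqref{sandwich}, $\E[r_\delta(X_k)]\le C\pi(r_\delta)$ for $t_k>1$. Moreover $\pi(r_\delta)\to0$ as $\delta\to0$. Thus $n^{-1}\sum_kwx_k\toP\chi$, which is the second half of \eqref{first}.

\emph{Step 4: the case $\nu\ge1$, $j\ge2$.} We have $x_k^j\le x_k^2\le x_k$, and $\E[\sum_{t_k>1}x_k^2]\le Cnp_2$ by \eqref{sandwich}. In view of \eqref{first}, it is enough to check that $p_2=o(p_1)$. For every $\delta>0$, splitting the integral at $u=\delta$ gives $p_2\le\delta p_1+\Lambda(\delta w)$. By Fatou's lemma,
\[
\liminf_{n\to\infty}\frac{p_1}{\Lambda(\delta w)}\ge\int_0^\infty e^{-u}(u/\delta)^{-\nu}du=\infty .
\]
So $\limsup p_2/p_1\le\delta$, and the proof is complete.
\end{proof}

\subsection{Proof of Lemma \ref{infoacrit}}
\begin{proof}
By \eqref{positive}, $\min_k\lambda_k\to\infty$ in probability. By Lemma \ref{score}(iii), $\I(\lambda_k)=(1+o_\P(1))\kappa\Delta/(2X_k)$ uniformly in $k$. Also $\sum_{t_k<1}\Delta/X_k=O_\P(1)$. It is therefore enough to prove that
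\begin{equation}\label{logsum}
\frac1{\log T}\sum_{1\le t_k<T}\frac\Delta{X_k}=\int_0^\infty D_n(u)du\toP\frac1{a+\mu-\kappa},\qquad D_n(u)=\frac1{\log T}\sum_{1\le t_k<T}\frac\Delta{t_k}e^{-uX_k/t_k}.
\end{equation}
By \eqref{laplace}, for fixed $x$ and $t\to\infty$,
\[
\E_x[e^{-uY_t/t}]=\exp\Big\{-\frac{xu}{t(1+\kappa u)}-\int_0^1tF\Big(\frac u{t(1+\kappa ur)}\Big)dr\Big\}\longrightarrow g(u)=(1+\kappa u)^{-(a+\mu)/\kappa}.
\]
The left-hand side is at most $(1+\kappa u)^{-\nu}$. Hence $\E[D_n(u)]\to g(u)$ and $\E[D_n(u)]\le C(1+\kappa u)^{-\nu}$.

Fix $R>1$ and expand $D_n(u)^2$ as a sum over pairs $k\le l$. The pairs with $t_k<R$ or $t_l<Rt_k$ have total weight $O(1/\log T)$. For any other pair, $t=t_l-t_k$ satisfies $t\ge(1-1/R)t_l\ge R(R-1)$. The Markov property gives
\[
\E\big[e^{-uX_k/t_k-uX_l/t_l}\big]\le\E_{y_0}\big[e^{-uY_{t_k}/t_k}\big]\,\E_0\big[e^{-u(1-1/R)Y_t/t}\big].
\]
Letting $n\to\infty$ and then $R\to\infty$, we get $\limsup\E[D_n(u)^2]\le g(u)^2$. Thus $D_n(u)\to g(u)$ in $L^2$. As $\nu>1$, dominated convergence gives $\int_0^\infty\E|D_n(u)-g(u)|du\to0$. Since $\int_0^\infty g(u)du=(a+\mu-\kappa)^{-1}$, this proves \eqref{logsum}.
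\end{proof}

\subsection{Proof of Lemma \ref{score}}
\begin{proof}
All cumulants of $N$ equal $\lambda$. Also $\E[(1+N)^r]\le C(1+\lambda)^r$ for each integer $r$; for negative $r$ this follows from $\E[N!/(N+j)!]\le\lambda^{-j}$. Given $N$, the variables $G-A$ and $\xi$ are centered. Their cumulants of order $j\ge2$ are $(j-1)!A$ and $\psi^{(j-1)}(A)=O(A^{1-j})$, and their covariance is $1$. Hence, for every even $p$,
\begin{equation}\label{mom}
\|N-\lambda\|_p+\|G-A\|_p\le C(1+\lambda)^{1/2},\qquad\|\xi\|_p^2+\|1/A\|_p\le\frac C{1+\lambda}.
\end{equation}
The second bound assumes $\nu>0$. The constants are uniform for $\nu$ in compact subsets of $(0,\infty)$. Since $\gamma=(G-A)+(N-\lambda)$, we obtain (i) and $\E[\xi\gamma]=1$.

Termwise differentiation of $f_{\nu,\lambda}$ shows that $q=\E[\xi|G]$, and that $q(\lambda,g)$ is continuous on $[0,\infty)\times(0,\infty)$. This gives the stated moments of $q$. The lower bound on $\I$ is the Cauchy-Schwarz inequality. The law of $q(\lambda,G)$ is weakly continuous in $\lambda$ and has bounded fourth moments, so $\I$ is continuous. This proves (ii).

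Let $\lambda\ge1$. Given $N$, the variable $\xi-(G-A)/A$ is centered with variance $\psi'(A)-1/A\le A^{-2}$. Moreover,
\[
\E\big[(G-A)^2(1/A-1/\lambda)^2\big]=\lambda^{-2}\E[(A-\lambda)^2/A]\le C\lambda^{-2}
\]
by \eqref{mom}. So $\|\xi-(G-A)/\lambda\|_2\le C/\lambda$. With $D=N-\lambda$, we have $G-A=\gamma/2-(2D-\gamma)/2$. It remains to show that $\|\E[2D-\gamma|G]\|_2\le C$. The probabilities $\P(N=j|G)$ are proportional to $(\lambda G)^j/(j!\,\Gamma(\nu+j))$, and a shift of the index gives $\E[N(N+\nu-1)|G]=\lambda G$. On the other hand,
\[
N(N+\nu-1)-\lambda G=\lambda(2D-\gamma)+D^2-\lambda+(\nu-1)D .
\]
Thus $\|\E[2D-\gamma|G]\|_2\le\lambda^{-1}\|D^2-\lambda+(\nu-1)D\|_2\le C$, which proves (iii).
\end{proof}

\subsection{Proof of Lemma \ref{onestep}}
\begin{proof}
For $t\in[0,1]$, let $L_t=e^{\ell_t}$ be the density associated with $(ts,t\beta_1,t\beta_2)$, and let $\P^t=L_t\cdot\P$. With $A_t=A+ts$, we have
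\begin{align*}
\ell_t&=t\beta_1N-\lambda(e^{t\beta_1}-1)+ts\log G-t\beta_2A_t-(e^{-t\beta_2}-1)G-\log\frac{\Gamma(A_t)}{\Gamma(A)},\\
\ell_t'&=\beta_1(N-\lambda e^{t\beta_1})+s\big(\log(e^{-t\beta_2}G)-\psi(A_t)\big)+\beta_2(e^{-t\beta_2}G-A_t),\\
\ell_t''&=-\beta_1^2\lambda e^{t\beta_1}-2s\beta_2-s^2\psi'(A_t)-\beta_2^2e^{-t\beta_2}G ,
\end{align*}
where the ratio of gamma functions is $1$ if $s=0$. Under $\P^t$, the couple $(N,e^{-t\beta_2}G)$ is a $(\nu+ts,\lambda e^{t\beta_1})$-pair. Since $2|s\beta_2|\le\delta$, the bounds \eqref{mom} show that $R_t=(\ell_t')^2+\ell_t''$ satisfies $\|R_t\|_{L^4(\P^t)}\le C\delta$ if $\varepsilon_0$ is small. The variable to be estimated is $L_1-1-\ell_0'=\int_0^1(1-t)L_tR_tdt$, and
\[
\E[L_t^2R_t^2]\le\E[L_t^3]^{1/2}\,\E[L_tR_t^4]^{1/2}\le C\delta^2\,\E[L_t^3]^{1/2}.
\]

It remains to bound $\E[L_t^3]$. Rescaling the perturbation, we may take $t=1$. Put $r=e^{-\beta_2}-1$ and $\Xi(x,y)=\log\Gamma(x)-x\log y$. Given $N$, the gamma factor of $L_1$ equals $1$ if $A=0$. Otherwise its third moment is
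\[
\exp\big\{\Xi(A+3s,1+3r)-3\,\Xi(A+s,1+r)+2\,\Xi(A,1)\big\}.
\]
Choose $\varepsilon_0$ so that $|s|\le\nu/6$ and $|r|\le1/6$. In the Taylor expansion of the exponent at $(A,1)$, the terms of order zero and one cancel. The second derivatives of $\Xi$ are $\psi'(x)$, $-1/y$ and $x/y^2$. So the exponent is at most $C(1+\beta_2^2N)$. Averaging over $N$, we obtain
\[
\E[L_1^3]\le C\exp\big\{\lambda\big(e^{3\beta_1+C\beta_2^2}-1-3(e^{\beta_1}-1)\big)\big\}\le Ce^{C\lambda(\beta_1^2+\beta_2^2)}\le C .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{noise}}
\begin{proof}
By \eqref{Z}, $-\log\E[e^{-Z/c}]\le\Delta\,\Phi(C/\Delta)\to0$. Thus $Z/c\toP0$. Let $R'$ be any function of $G+Z/c$, and let $K>0$. The conditional expectation is at least as close to $R$ in $L^2$ as $(-K)\vee R'\wedge K$. Since $\|R\|_4\le C$, this gives
\begin{equation}\label{clip}
\big\|R-\E[R\,|\,cG+Z]\big\|_2\le\frac CK+\big\|2K\wedge|R-R'|\big\|_2 .
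\end{equation}
For $R=(1+\lambda)^{-1/2}\gamma$, take $R'=(1+\lambda)^{-1/2}(\gamma+Z/c)$. Then $|R-R'|\le Z/c$, and we let $\Delta\to0$ and then $K\to\infty$.

For $R=(1+\lambda)^{1/2}q$, fix $\lambda^*\ge1$. If $\lambda\ge\lambda^*$, Lemma \ref{score}(iii) shows that $R$ lies within $C/\sqrt{\lambda^*}$, in $L^2$, of a bounded multiple of $(1+\lambda)^{-1/2}\gamma$. By the first case, the supremum over $\lambda\ge\lambda^*$ has upper limit at most $C/\sqrt{\lambda^*}$. If $\lambda\le\lambda^*$, take $R'=(1+\lambda)^{1/2}q(\lambda,G+Z/c)$. For these $\lambda$, the laws of $G$ are tight in $(0,\infty)$, and $q$ is uniformly continuous on compact subsets of $[0,\lambda^*]\times(0,\infty)$. So $R-R'\toP0$ uniformly in $\lambda\le\lambda^*$, and \eqref{clip} applies. Finally we let $\lambda^*\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{freeze}}
\begin{proof}
Let $(s_j,z_j)_j$ be a Poisson point process on $(0,\Delta)\times(0,\infty)$ with intensity $ds\,m(dz)$. Given these points, let $(N^{(j)},G^{(j)})$ be independent $(0,z_jw_{s_j})$-pairs. The variable $\sum_jc_{s_j}G^{(j)}$ has conditional Laplace transform $\exp\{-\sum_jz_jv_{s_j}(u)\}$, so its law is \eqref{Z}. We construct $Z_0,\dots,Z_{n-1}$ independently in this way. The law of the points does not depend on $b$, and the sum of all the $z_j$ over the $n$ copies has the law of $J_T$.

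We use the formula for $\ell_1$ in the proof of Lemma \ref{onestep}, with $\nu=s=0$, and \eqref{beta} with $t=s_j$. Given the points, the Kullback-Leibler divergence between the laws of $(N^{(j)},c_{s_j}G^{(j)})$ under $b$ and $b+h$ is
\[
z_jw_{s_j}\big(e^{\beta_1}-1-\beta_1+e^{-\beta_2}-1+\beta_2\big)\le Cz_jw_{s_j}h^2s_j^2\le Ch^2\Delta\,z_j .
\]
Divergences add over independent coordinates. We apply Pinsker's inequality given the points, and then integrate over the points.
\end{proof}

\section{Appendix B: Useful results}

In this section $(\mathcal F_k)$ is a filtration, which may depend on $n$, and variables with index $k$ are $\mathcal F_{k+1}$-measurable. The first lemma is a discrete form of Lenglart's inequality. It follows from Markov's inequality, after stopping just before the sum of conditional expectations exceeds $\delta$.

\begin{lemma}\label{lenglart}
For all $\varepsilon,\delta>0$,
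\[
\P\Big(\sum_k\zeta_k^2>\varepsilon\Big)\le\frac\delta\varepsilon+\P\Big(\sum_k\E[\zeta_k^2|\mathcal F_k]>\delta\Big).
\]
If $\E[\zeta_k|\mathcal F_k]=0$ for all $k$, the same bound holds for $\P\big((\sum_k\zeta_k)^2>\varepsilon\big)$.
\end{lemma}

The second lemma is a standard mixed normal version of the martingale central limit theorem. We include the argument because our filtrations are not nested.

\begin{lemma}\label{clt}
For each $n$, let $(\eta_k)$ be a finite sequence of $\R^d$-valued martingale differences, and put $M_n=\sum_k\eta_k$ and $I_n=\sum_k\E[\eta_k\eta_k^\top|\mathcal F_k]$. Suppose that $\sum_k\E[|\eta_k|^4|\mathcal F_k]\toP0$ and $I_n-\Theta_n\toP0$, where $\Theta_n$ is $\mathcal F_0$-measurable and $\Theta_n\toL I$. Then $(M_n,I_n)\toL(I^{1/2}\mathcal N,I)$, where $\mathcal N$ is standard normal and independent of $I$.
\end{lemma}
\begin{proof}
Fix $u\in\R^d$ and a continuous function $g$ with compact support in the space of matrices. Let $K>0$ bound the trace on this support. Choose $\varepsilon_n\to0$ with $\P(\sum_k\E[|\eta_k|^4|\mathcal F_k]>\varepsilon_n)\to0$. Replace $\eta_k$ by $0$ from the first $k$ at which
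\[
\sum_{j\le k}\E[|\eta_j|^2|\mathcal F_j]>K+1\qquad\text{or}\qquad\sum_{j\le k}\E[|\eta_j|^4|\mathcal F_j]>\varepsilon_n .
\]
The probability that $g(\Theta_n)\ne0$ and the array is altered tends to zero. For the new array, Taylor's formula gives $\Pi_n:=\prod_k\E[e^{iu^\top\eta_k}|\mathcal F_k]=\exp\{-u^\top I_nu/2+o(1)\}$, uniformly on the probability space. In particular, $1/\Pi_n$ is bounded for large $n$, and $\E[e^{iu^\top M_n}/\Pi_n|\mathcal F_0]=1$. We multiply this identity by $g(\Theta_n)e^{-u^\top\Theta_nu/2}$ and take expectations. This gives $\E[g(\Theta_n)e^{iu^\top M_n}]\to\E[g(I)e^{-u^\top Iu/2}]$. Since $(\Theta_n)$ is tight, the result follows.
\end{proof}

\end{document}
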